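\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{{\bf k}}
\newcommand{\pp}{{\bf p}}
\newcommand{\rr}{{\bf r}}
\newcommand{\Df}{\Delta_\phi}
\newcommand{\Ds}{\Delta_s}

\begin{document}

\title{Exact Long Wavelength Line Shapes in Momentum Resolved Lattice Modulation Spectroscopy of the Bose Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the long wavelength response of the momentum distribution of lattice bosons to a modulated tunneling, with all vertex corrections included. At the two dimensional superfluid-insulator critical point we find it in closed form. The resonant ring becomes a branch point with a universal phase of $-42.6^\circ$, across which the out of phase signal changes sign. Its height is fixed by the heating rate and by one operator product coefficient, which can therefore be measured by time of flight imaging. On both sides of the transition, the signal at large momentum is proportional to the absorption spectrum. In the superfluid we derive a low energy theorem valid at any coupling. It gives the two phonon ring a finite weight, where the theory without vertex corrections diverges as $k^{-2}$.
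\end{abstract}

\maketitle

Bosonic atoms in an optical lattice realize the Bose Hubbard model and its superfluid-insulator (SI) transition~\cite{Jaksch,Greiner,Fisher}. In two dimensions and at fixed integer filling, this transition is governed by a strongly coupled conformal field theory (CFT) without quasiparticles, whose basic parameters are known to high precision~\cite{Chester}. Periodic modulation of the lattice depth is a standard probe of these systems~\cite{Stoferle,Endres}. The energy it deposits is well understood near the transition, including the peak due to the amplitude mode~\cite{Higgs}. Modulation has also been used to resolve CFT spectra in a Rydberg chain~\cite{Sun}.

The absorbed energy has no momentum resolution. Sensarma, Sengupta and Das Sarma proposed measuring the induced change of the momentum distribution $n_\kk$ instead~\cite{SSD}, and the method was later extended to spin-orbit coupled bosons~\cite{SOC}. Ref.~\cite{SSD} evaluated the response as a bubble of two random phase Green functions and found delta function rings at the pair excitation energies. That calculation omits vertex corrections, and it presupposes quasiparticles, so it does not describe the two dimensional critical point. On the field theory side, equal time correlators of a driven CFT have been studied in position space~\cite{Dymarsky}, as have one point functions under oscillating sources~\cite{Berenstein}. Conformal three point functions are known with all frequencies and momenta fixed~\cite{Momentum}, and static perturbations have been used to extract operator product expansion (OPE) coefficients from simulations~\cite{Caselle}. To our knowledge, the line shape seen in time of flight has not been obtained at the transition, or in a strongly correlated superfluid with vertex corrections included.

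In this letter we determine that line shape without expanding in the interaction. Our main result, Eqs.~(\ref{main})--(\ref{norm}), gives the response at the critical point for every ratio of frequency to momentum. Once the velocity and the heating rate are measured, it has no free parameter. We then treat large momenta in the adjacent Mott and superfluid phases, Eq.~(\ref{tail}), and long wavelengths anywhere in the superfluid, Eqs.~(\ref{sf1}) and (\ref{sf2}). We take as given the standard low energy descriptions of the model, namely the $O(2)$ CFT at the transition and quantum hydrodynamics in the superfluid. The results are asymptotically exact consequences of these descriptions.

We work on a $d$ dimensional hypercubic lattice, with $\hbar$ and the lattice spacing set to one. The Hamiltonian and the drive are
\begin{equation}
H=K+\frac U2\sum_i n_i(n_i-1),\qquad H_1=\lambda K\cos\omega t,
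\end{equation}
where $K=-J\sum_{\langle ij\rangle}(b^\dagger_ib_j+{\rm h.c.})$. The temperature is zero unless stated otherwise. To first order in $\lambda$, we write $\delta n_\kk(t)=n_1\cos\omega t+n_2\sin\omega t$ as in Ref.~\cite{SSD}. Then $n_1+in_2=\lambda\chi_\kk(\omega+i0)$, where $\chi_\kk(z)$ is analytic for ${\rm Im}\,z>0$ and
\begin{equation}
\chi_\kk(i\Omega)=-\int d\tau\,e^{i\Omega\tau}\langle T_\tau\, \hat n_\kk(0)K(\tau)\rangle_{\rm conn}.
\label{kubo}
\end{equation}
Let $\chi_K$ be the same function with $\hat n_\kk$ replaced by $K$ per site, and let $S(\omega)=-{\rm Im}\,\chi_K(\omega+i0)$. The power absorbed per site is $\lambda^2\omega S(\omega)/2$. Since the drive conserves particle number,
\begin{equation}
\sum_\kk\chi_\kk(z)=0.
\label{sumrule}
\end{equation}
A small ring of a single sign, as found in Ref.~\cite{SSD} just above the Mott gap, violates this identity. Vertex corrections therefore cannot be dropped.

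In what follows, the long wavelength limit means $k\to0$ at fixed $u=z/2ck$ with ${\rm Im}\,u>0$, where $c$ is the velocity of the gapless excitations. Formulas at real frequency are boundary values. They apply after smoothing over frequency, as occurs for any drive of finite duration.

Consider first the tip of a Mott lobe in $d=2$, with Euclidean coordinates $x=(c\tau,\rr)$. At low energy $b_\rr\to A\phi$ and $K\to B\int d^2r\,s$. Here $\phi$ is the order parameter, $s$ is the relevant neutral scalar of the CFT, and $A$ and $B$ are nonuniversal constants. The remaining terms in $K$ are a constant, a multiple of the conserved particle number, and operators of dimension at least three. The first two produce no response and the rest are subleading. We normalize $\langle\phi^\dagger(x)\phi(0)\rangle=|x|^{-2\Df}$ and $\langle s(x)s(0)\rangle=|x|^{-2\Ds}$. Conformal invariance then fixes~\cite{Polyakov}
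\begin{equation}
\langle\phi^\dagger(x_1)\phi(x_2)s(x_3)\rangle=
\frac{C}{|x_{12}|^{2\Df-\Ds}|x_{13}|^{\Ds}|x_{23}|^{\Ds}} .
\label{three}
\end{equation}
This is the full correlator in Eq.~(\ref{kubo}), with every self energy and vertex correction. We choose the sign of $s$ so that $C>0$. Then $B<0$, because increasing $J$ favors coherence. The conformal bootstrap gives $\Df=0.519088(22)$, $\Ds=1.51136(22)$ and $C=0.687126(27)$~\cite{Chester}. We use the abbreviations
\begin{align}
\eta&=2\Df-1\simeq0.038, & \gamma&=\Ds-2\Df\simeq0.473,\nonumber\\
a&=\tfrac12(3-\Ds)\simeq0.744, & a'&=1+a-\Df\simeq1.225,\nonumber\\
\sigma&=\Ds-\tfrac32\simeq0.011, &&
\end{align}
so that $2a=1/\nu$, with $\nu$ the correlation length exponent.

We will show that in the long wavelength limit
\begin{equation}
\frac{\chi_\kk(z)}{n_\kk}={\cal N}\sqrt{\frac{S(2ck)}{ck^3}}\;F\Big(\frac{z}{2ck}\Big),
\label{main}
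\end{equation}
where the line shape is the Mellin-Barnes integral
\begin{equation}
F(u)=\int\!\frac{d\zeta}{2\pi i}\,
\frac{\Gamma(\zeta)\Gamma(\zeta+\sigma)\Gamma(a-\zeta)\Gamma(a'-\zeta)}
{\Gamma(a+\frac12-\zeta)\,\Gamma(\zeta+1-a')\,(-iu)^{2\zeta}}
\label{F}
\end{equation}
along a vertical line with $0<{\rm Re}\,\zeta<a$, and
\begin{equation}
{\cal N}=C\,\frac{2\pi^{3/4}\,\Gamma(\Df)\sqrt{\Gamma(1+\sigma)\Gamma(\Ds)}}{\Gamma(\Ds/2)^2\,\Gamma(1-\Df)}
\simeq1.90 .
\label{norm}
\end{equation}

To derive this, put $q=\Omega/c>0$. By Eqs.~(\ref{kubo}) and (\ref{three}), the response of $\langle b^\dagger_\rr b_0\rangle$ is $-(A^2BC/c)\,r^\gamma I(r)$, with
\begin{equation}
I(r)=\int d^3x\,\frac{e^{iqx_0}}{|x|^{\Ds}|x-\rr|^{\Ds}} .
\end{equation}
Both singularities are integrable because $\Ds<3$, so no regulator is needed. We combine the denominators with a Feynman parameter $v$ and shift $x\to x+v\rr$. The shift leaves $e^{iqx_0}$ unchanged, since $\rr$ is purely spatial. This is what makes the equal time response to a uniform drive solvable. With $m^2=v(1-v)r^2$,
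\begin{equation}
I=\frac{\Gamma(\Ds)}{\Gamma(\frac{\Ds}2)^2}\int_0^1\!dv\,[v(1-v)]^{\frac{\Ds}2-1}\!\int\!\frac{d^3x\;e^{iqx_0}}{(x^2+m^2)^{\Ds}} .
\end{equation}
Exponentiating the denominator turns the $x$ integral into $\pi^{3/2}/\Gamma(\Ds)$ times
\begin{multline}
\int_0^\infty dy\,y^{\sigma-1}e^{-ym^2-q^2/4y}\\
=m^{-2\sigma}\int\frac{d\zeta}{2\pi i}\,\Gamma(\zeta)\Gamma(\zeta+\sigma)\Big(\frac{qm}{2}\Big)^{-2\zeta},
\end{multline}
where we used $e^{-w}=\int\frac{d\zeta}{2\pi i}\Gamma(\zeta)w^{-\zeta}$ for ${\rm Re}\,\zeta>0$. The exponent of $v(1-v)$ is now $a-\zeta-1$. For ${\rm Re}\,\zeta<a$ the $v$ integral therefore equals
\begin{equation}
\frac{\Gamma(a-\zeta)^2}{\Gamma(2a-2\zeta)}=\sqrt\pi\,2^{1-2a+2\zeta}\frac{\Gamma(a-\zeta)}{\Gamma(a+\frac12-\zeta)} ,
\end{equation}
and we obtain
\begin{multline}
r^\gamma I=\frac{2^{1-2a}\pi^2}{\Gamma(\Ds/2)^2}\int\frac{d\zeta}{2\pi i}\,
\frac{\Gamma(\zeta)\Gamma(\zeta+\sigma)\Gamma(a-\zeta)}{\Gamma(a+\frac12-\zeta)}\\
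\times(q/4)^{-2\zeta}\,r^{-2(\zeta+1-a')} .
\end{multline}
We place the contour in $a'-1<{\rm Re}\,\zeta<a$ and Fourier transform using
\begin{equation}
\int d^2r\,\frac{e^{i\kk\cdot\rr}}{r^{2p}}=\pi\Big(\frac k2\Big)^{2p-2}\frac{\Gamma(1-p)}{\Gamma(p)}
\label{FT}
\end{equation}
with $p=\zeta+1-a'$. The same formula with $p=\Df$ gives $n_\kk/A^2$. In the ratio $A$ cancels, leaving
\begin{equation}
\frac{\chi_\kk(i\Omega)}{n_\kk}=\frac{|B|C}{c}\,\frac{2\pi^2\,\Gamma(\Df)}{\Gamma(\Ds/2)^2\Gamma(1-\Df)}\,k^{-2a}F\Big(\frac{i\Omega}{2ck}\Big).
\label{withB}
\end{equation}
The Gamma functions in Eq.~(\ref{F}) decay as $e^{-\pi|{\rm Im}\,\zeta|}$ up to a power. Hence $F$ is analytic for ${\rm Im}\,u>0$, and Eq.~(\ref{withB}) holds throughout the upper half plane.

It remains to eliminate $B$. Up to a real constant, the Fourier transform of $\langle ss\rangle$ gives
\begin{equation}
\chi_K(i\Omega)=-\frac{B^2}{c}\,\pi^{3/2}\Big(\frac q2\Big)^{2\sigma}\frac{\Gamma(-\sigma)}{\Gamma(\Ds)} .
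\end{equation}
Continuing $q\to-i\omega/c$ and using $-\Gamma(-\sigma)\sin\pi\sigma=\pi/\Gamma(1+\sigma)$, we find
\begin{equation}
S(\omega)=\frac{B^2}{c}\,\frac{\pi^{5/2}}{\Gamma(1+\sigma)\Gamma(\Ds)}\Big(\frac{\omega}{2c}\Big)^{2\sigma}.
\label{S}
\end{equation}
We solve this for $|B|$ at $\omega=2ck$ and insert the result in Eq.~(\ref{withB}). Since $2a+\sigma=3/2$, this yields Eqs.~(\ref{main}) and (\ref{norm}).

The real frequency response follows by summing residues. By the reflection formula, the ratio of Gamma functions in Eq.~(\ref{F}) can be written in either of the forms
\begin{equation}
\frac{\pi R(-\zeta)\sin\pi(\zeta+1-a')}{\sin\pi\zeta\,\sin\pi(\zeta+\sigma)}
=\frac{\pi Q(\zeta)\cos\pi(a-\zeta)}{\sin\pi(a-\zeta)\sin\pi(a'-\zeta)},
\end{equation}
where
\begin{align}
R(y)&=\frac{\Gamma(y+a)\,\Gamma(y+a')^2}{\Gamma(y+a+\frac12)\Gamma(y+1)\Gamma(y+1-\sigma)},\nonumber\\
Q(y)&=\frac{\Gamma(y)\Gamma(y+\sigma)\Gamma(y+\frac12-a)}{\Gamma(y+1-a')^2\,\Gamma(y+1-a)} .
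\end{align}
Both functions behave as $y^{-\eta}[1+O(1/y)]$ at large $y$. Outside the ring $k=\omega/2c$ we have $0<u<1$ and close the contour to the left, on the poles $\zeta=-j$ and $\zeta=-j-\sigma$. With $a'-1+\sigma=\gamma/2$, this gives
\begin{multline}
F=\frac1{\sin\pi\sigma}\sum_{j\ge0}\Big[\sin(\pi a')\,R(j)\,u^{2j}\\
+e^{-i\pi\sigma}\sin\frac{\pi\gamma}2\,R(j+\sigma)\,u^{2j+2\sigma}\Big].
\label{out}
\end{multline}
Inside the ring we have $u>1$ and close it to the right, on $\zeta=j+a$ and $\zeta=j+a'$. With $a'-a=(1-\eta)/2$, this gives
\begin{multline}
F=\frac1{\cos\frac{\pi\eta}2}\sum_{j\ge0}\Big[e^{i\pi a}\,Q(j+a)\,u^{-2j-2a}\\
-e^{i\pi a'}\sin\frac{\pi\eta}2\,Q(j+a')\,u^{-2j-2a'}\Big].
\label{in}
\end{multline}
Each of the four series is a hypergeometric function ${}_3F_2$.

Three predictions follow. First, all the values of $R$ and $Q$ that appear are positive, and $\sin\pi a>0>\sin\pi a'$. Taking imaginary parts term by term shows that $n_2<0$ everywhere outside the ring and $n_2>0$ everywhere inside it, for $\lambda>0$. The out of phase signal is thus a continuum that changes sign exactly on the ring.

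Second, as $w\to1$ we have $\sum_{j\ge1} j^{-\eta}w^j=\Gamma(1-\eta)(1-w)^{\eta-1}+O(1)$. The $O(1/y)$ corrections to $R$ add only bounded terms, because $\eta>0$. In Eq.~(\ref{out}) the singularity therefore carries the coefficient
\begin{equation}
\frac{e^{-i\pi\sigma}\sin\frac{\pi\gamma}2-\sin\pi(\frac\gamma2-\sigma)}{\sin\pi\sigma}=e^{-i\pi\gamma/2},
\end{equation}
so that near the ring
\begin{equation}
F(u)=\Gamma(1-\eta)\,e^{-i\pi\gamma/2}\,(1-u^2-i0)^{\eta-1}+O(1).
\label{ring}
\end{equation}
Eq.~(\ref{in}) gives the coefficient $e^{i\pi(a'-1/2)}=e^{-i\pi\gamma/2}e^{i\pi(1-\eta)}$ for $(u^2-1)^{\eta-1}$, in agreement with this. The pole of the bubble has become a branch point, and its in phase and out of phase parts are rotated into each other by the angle $-\pi\gamma/2\simeq-42.6^\circ$. The same phase factor is known from the on shell limit of conformal correlators~\cite{GMP}. Here it appears as a phase of the measured signal.

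Third, for $\omega\gg2ck$ the first term of Eq.~(\ref{in}) dominates. The signal then falls as $\omega^{-1/\nu}$ and lags the drive by
\begin{equation}
\arg(n_1+in_2)=\frac{\pi}{2\nu}\simeq134.0^\circ ,
\label{lag}
\end{equation}
compared with $180^\circ$ for the bubble.

The result passes three checks. The integral of $\chi_\kk$ over $\kk$ is proportional to the Mellin transform of $F$ at $\zeta=a'-1$. This vanishes because of the factor $1/\Gamma(\zeta+1-a')$, so Eq.~(\ref{sumrule}) holds. For the free field values $\Df=\frac12$ and $\Ds=1$, Eq.~(\ref{F}) collapses to $F=1/(1-u^2)$, the pole of Ref.~\cite{SSD} at zero gap. With $C=c=1$, Eq.~(\ref{withB}) then gives $\chi_\kk(0)/n_\kk=-2\pi B/k^2$, as required for a shift $4\pi B$ of the squared mass. Finally, for the values $\Df=\frac12$ and $\Ds=2$ of the $O(N)$ model at $N=\infty$, one finds $F=-iu/(1-u^2)$. This is the free pole divided by the polarization bubble, which is proportional to $1/|\Omega|$, as summing the bubble chain requires.

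We next move slightly off the critical point, into either phase, and allow a temperature $T$. Let $E$ be the largest of $\omega$, $T$ and the energy scale set by the detuning, and suppose $E\ll ck\ll c$. Then $n_\kk$ is controlled by the OPE
\begin{equation}
\phi^\dagger(\rr)\phi(0)=r^{-2\Df}\big[1+C\,r^{\Ds}s+\dots\big],
\end{equation}
whose static form is the Fisher-Langer expansion~\cite{FL}. The OPE coefficients depend on the coupling analytically~\cite{Guida} and locally in time (see Ref.~\cite{Lucas} for related uses in dynamics). At linear order, time reversal allows only even time derivatives of the coupling, so the variation of the coefficients contributes to $n_1$ alone. The conserved density and current do not respond to the uniform drive. The leading out of phase term thus comes from $\delta\langle s\rangle$, whose out of phase part is $\lambda S(\omega)/|B|$. Using Eq.~(\ref{FT}) with $p=-\gamma/2$,
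\begin{equation}
\frac{n_2(\kk,\omega)}{\lambda n_\kk}=\frac{C}{|B|}\,\frac{\Gamma(\Df)\,\Gamma(1+\frac\gamma2)}{\Gamma(1-\Df)\,\Gamma(-\frac\gamma2)}\Big(\frac2k\Big)^{\Ds}S(\omega).
\label{tail}
\end{equation}
Here $S$ is the actual absorption spectrum at the given detuning and temperature. The next operator is the stress tensor, and corrections vanish as a power of $E/ck$. At the critical point, Eqs.~(\ref{S}) and (\ref{tail}) reproduce the $j=0$ imaginary part of Eq.~(\ref{out}), which checks the normalization independently. In the Mott phase, Eq.~(\ref{tail}) shows that $n_2$ is nonzero far outside the ring as soon as the gas absorbs. In the superfluid, the amplitude mode peak of $S$ appears at one and the same frequency for all these momenta. Both features are absent from the bubble.

We finally treat the superfluid at arbitrary $J/U$ and filling, in $d=2$ or $3$. At long wavelengths $b\propto e^{i\theta}$, and~\cite{Popov}
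\begin{equation}
H_{\rm eff}=\int d^dr\Big[\frac{\Pi^2}{2\kappa}+\frac{\rho_s}2(\nabla\theta)^2\Big],
\label{hydro}
\end{equation}
where $\Pi$ is the density fluctuation. The exact compressibility $\kappa$ and stiffness $\rho_s$ give $c=\sqrt{\rho_s/\kappa}$. Under slow modulation they take their values at the instantaneous $J$ and at fixed density. A term linear in $\Pi$ is a multiple of the particle number and has no effect. The one body density matrix is
\begin{equation}
G(\rr,t)=G_0(J)\exp\big[-\tfrac12\langle(\theta_\rr-\theta_0)^2\rangle\big],
\label{G}
\end{equation}
and it tends to the condensate density $n_0$ at large $r$.

The omitted terms are controlled by power counting. At scale $k$, one has $\theta\sim k^{(d-1)/2}$, while $\Pi$ and $\nabla\theta$ are of order $k^{(d+1)/2}$. Quadratic terms with more derivatives, including time derivatives of $J$, are of relative order $k^2$ and only modify the ring. The term $\Pi e^{i\theta}$ in $b$ is smaller by a factor $k$ than the term linear in $\theta$. A cubic vertex must occur twice, or together with an additional field from the expansion of $b$, so it enters at relative order $k^d$ or higher. All corrections to the ring and to the continuum found below are therefore smaller by at least one power of $k$, up to logarithms.

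For a mode $\pp$, define $X=\langle|\theta_\pp|^2\rangle$, $Y=\langle|\Pi_\pp|^2\rangle$ and $W=-\langle\theta_\pp\Pi_{-\pp}+\Pi_\pp\theta_{-\pp}\rangle$. Eq.~(\ref{hydro}) gives
\begin{equation}
\dot X=\frac W\kappa,\quad \dot Y=-\rho_sp^2W,\quad \dot W=\frac{2Y}\kappa-2\rho_sp^2X .
\end{equation}
In the ground state $W=0$, $Y=\kappa\rho_sp^2X$ and $X=1/(2p\sqrt{\kappa\rho_s})$. To linear order, the first two equations give $\delta Y/Y=-\delta X/X$. The third then becomes
\begin{equation}
\delta\ddot X+4c^2p^2\,\delta X=-2c^2p^2X\,\delta\ln(\kappa\rho_s).
\label{osc}
\end{equation}
The drive thus enters only through the equilibrium quantity
\begin{equation}
{\cal G}=\frac{\partial\ln(\kappa\rho_s)}{\partial\ln J}\Big|_{\rm density}.
\end{equation}
Expanding Eq.~(\ref{G}) at large $r$ gives $n_\kk=n_0X_\kk$, the familiar $1/k$ law~\cite{GN}. The condensate follows the drive adiabatically, up to terms of relative order $\omega^{d-1}$ and logarithms. Solving Eq.~(\ref{osc}), we obtain
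\begin{equation}
\frac{\chi_\kk(z)}{n_\kk}=\frac{\partial\ln n_0}{\partial\ln J}\Big|_{\rm density}-\frac{{\cal G}}{2(1-u^2)} .
\label{sf1}
\end{equation}

For the out of phase part we can keep the whole exponential. By Eq.~(\ref{osc}), the out of phase part of $\delta X_\pp$ is $-(\pi\lambda{\cal G}/4\kappa)\,\delta(\omega-2cp)$. The factor $G_0$ varies in phase with the drive, and the exponent in Eq.~(\ref{G}) varies by $-\int\frac{d^dp}{(2\pi)^d}\,\delta X_\pp(1-e^{i\pp\cdot\rr})$. Fourier transforming gives
\begin{equation}
n_2(\kk,\omega)=\frac{\pi\lambda{\cal G}}{4\kappa}\int\frac{d^dp}{(2\pi)^d}\,\delta(\omega-2cp)\,\big[n_\kk-n_{\kk-\pp}\big],
\label{sf2}
\end{equation}
where the equilibrium distribution includes the condensate peak $(2\pi)^dn_0\delta(\kk)$. This manifestly obeys Eq.~(\ref{sumrule}). The condensate produces the two phonon ring
\begin{equation}
n_2^{\rm ring}=-\frac{\pi\lambda\,n_0\,{\cal G}}{4\kappa}\,\delta(\omega-2ck),
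\label{sfring}
\end{equation}
and the $1/k$ cusp produces a continuum that is weaker by a factor of order $k^{d-1}$.

The weight in Eq.~(\ref{sfring}) is independent of $k$. The corresponding weight in Ref.~\cite{SSD} diverges as the inverse square of the phonon energy. The reason is that the bare vertex tends to $-2dJ$ at small $k$ and acts as a mass for the phase mode. Number conservation forbids such a mass, and the vertex corrections cancel it. At weak coupling $\rho_s\propto J$ and $\kappa=1/U$, so ${\cal G}=1$. Eq.~(\ref{osc}) then describes the parametric excitation of phonons known from Gross-Pitaevskii and Bogoliubov theory~\cite{Parametric}. Near the lobe tip in $d=2$, both $\kappa$ and $\rho_s$ scale as $(J-J_c)^\nu$~\cite{Fisher}, so ${\cal G}\simeq2\nu J/(J-J_c)$.

These results give the experiment of Ref.~\cite{SSD} a quantitative reading. In the superfluid, the ring in $n_2$ is a peak of one sign, whose radius measures $c$ and whose weight measures $n_0{\cal G}/\kappa$. At the critical point it turns into a feature with lobes of opposite sign. The two phases in Eqs.~(\ref{ring}) and (\ref{lag}) then determine $\Ds-2\Df$ and $\nu$ without any calibration of the signal. Comparing the height of the signal with the heating rate through Eq.~(\ref{main}) determines the OPE coefficient $C$. The shape of $F$ relies on Eq.~(\ref{three}), which scale invariance alone does not imply. Measuring it would therefore test conformal invariance, complementing a recent proposal based on grazing scattering~\cite{Podo}.

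In conclusion, we have replaced the bubble approximation by asymptotically exact line shapes at the two dimensional SI transition, at large momenta in its vicinity, and at long wavelengths throughout the superfluid. We have not treated the deep Mott phase or momenta comparable to the zone boundary. Nor have we treated the lobe tip in $d=3$, which lies at the upper critical dimension. In an experiment, the atoms must be released at a controlled phase of the drive, and $\lambda$ must be small enough that $|\delta n_\kk|\ll n_\kk$. Eq.~(\ref{main}) requires $ck$ to exceed the temperature, the detuning scale and $c/L$, where $L$ is the size of the uniform region. The leading lattice correction falls only as $k^{0.79}$~\cite{Hasenbusch}, so large and cold box traps are preferable. A drive with envelope $e^{t/t_0}$ is described by setting $z=\omega+i/t_0$, which rounds the ring. Because $\eta$ is small, the exponent in Eq.~(\ref{ring}) will be hard to distinguish from that of a pole. The two phases differ from their bubble values by more than $40^\circ$, and should be the most accessible signatures.

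\end{document}
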